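# A short proof of the optimal matching theorem for persistence diagrams on metric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bubenik and Hartsock proved that persistence diagrams on a metric pair $(X,A)$ admit optimal matchings if and only if $A$ is distance minimizing. We give a half-page proof in full generality. We number the dots of both diagrams in one list and charge each matched pair to its earlier dot. The cost is then lower semicontinuous, term by term, on a compact product space. We also give short proofs of their criteria for total boundedness and relative compactness. Completeness and the absence of compact neighbourhoods follow as corollaries.

## 1. Setting, previous work, and what is new

Let $(X,d)$ be an extended pseudometric space, so distinct points may be at distance $0$ or $\infty$. Let $A\subset X$ be closed, and fix $p\in[1,\infty]$. The *height* $h(x)=d(x,A)\in[0,\infty]$ is positive outside $A$ and satisfies

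$$h(x)\le d(x,y)+h(y).\tag{1}$$

The set $A$ is *distance minimizing* if every point of finite height has a nearest point in $A$.

A *diagram* is a countable family of points of $X\setminus A$, taken up to reindexing. Its members are called *dots*, and repeated points count as different dots. We use two spaces of diagrams, both written $\overline D_p(X,A)$ in [BH].

- $\mathcal D_\infty$ consists of the diagrams with only finitely many dots of height at least $\delta$, for each $\delta>0$.
- For $p<\infty$, $\mathcal D_p$ consists of the diagrams that have finitely many dots of infinite height and whose finite heights are $p$-summable.

Thus $\mathcal D_p\subset\mathcal D_\infty$.

A *matching* of $\alpha$ and $\beta$ pairs some dots of $\alpha$ bijectively with some dots of $\beta$, and pairs each remaining dot with a point of $A$. Its *cost* is the $\ell^p$ norm of the distances within its pairs. The Wasserstein distance $W_p(\alpha,\beta)$ is the infimum of the costs, and a matching that attains it is *optimal*.

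Our main subject is the first theorem stated in [BH], on which that paper's results about geodesics and curvature rest.

**Theorem 1** (Bubenik–Hartsock [BH, §4]). *Every pair $\alpha,\beta\in\mathcal D_p$ with $W_p(\alpha,\beta)<\infty$ has an optimal matching if and only if $A$ is distance minimizing.*

### Previous work

For planar diagrams, Turner, Mileyko, Mukherjee and Harer [TMMH, Proposition 2.3] proved existence for $p=2$. Turner [T] and Chowdhury [Cho, Lemma 18] constructed limiting bijections by diagonal arguments. Chazal, de Silva, Glisse and Oudot [CSGO] treated the bottleneck distance by a compactness argument for partial matchings.

Che, Galaz-García, Guijarro and Membrillo Solis [CGGM] treated proper metric spaces with $p<\infty$. For measures, optimal transport plans are obtained from compactness and lower semicontinuity in Euclidean domains [FG, DL] and in proper metric spaces [Che].

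The only proof I know of Theorem 1 in full generality is that of [BH]. It treats finite diagrams separately, normalizes a minimizing sequence, and proves a dichotomy for the successive partners of a dot. It then extracts nested subsequences, assembles a limiting matching, and proves optimality by an $\varepsilon/4$ estimate on the tails of both diagrams.

### What is new

The contribution is the proofs. Minimizing a semicontinuous function on a compact space is standard, and compactness of partial matchings already appears in [CSGO]. The new step is formula (2) below, which makes semicontinuity immediate from (1).

The proof needs no separate finite case, normalization, construction of a limit, or tail estimate. It uses only that a countable product of compact metrizable spaces is compact, together with elementary properties of lower semicontinuous functions. Since summability is never used, it gives slightly more: the existence statement holds for every $p$ and all $\alpha,\beta\in\mathcal D_\infty$.

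Section 3 reproves the compactness criteria and the completeness theorem of [BH], also in full generality. No result of [BH] is used anywhere.

## 2. Proof of Theorem 1

**Necessity.** Let $x\notin A$ have finite height. The matchings of the one-dot diagram $x$ with the empty diagram are the pairs $(x,a)$ with $a\in A$. An optimal one gives a nearest point to $x$.

**Sufficiency.** Let $A$ be distance minimizing, and let $\alpha,\beta\in\mathcal D_\infty$ satisfy $W_p(\alpha,\beta)<\infty$. List the dots of both diagrams together, in any order, as $(z_i)_{i\in I}$ with $I\subset\mathbb N=\{1,2,\dots\}$. If $I$ is infinite, then $h(z_j)\to0$. Regard $I^*=I\cup\{\infty\}$ as a compact subspace of $[1,\infty]$.

A *partial matching* is a map $m:I\to I^*$ such that, whenever $m(i)=j\in I$, we have $m(j)=i$ and the dots $z_i,z_j$ come from different diagrams. The value $m(i)=\infty$ means that $z_i$ is unmatched. The set $P$ of partial matchings contains the constant map $\infty$. It is closed in the product $(I^*)^I$, because each set $\{m:m(i)=j\}$ with $j\in I$ is both open and closed. So $P$ is nonempty and compact.

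Charge each matched pair to its earlier dot, and charge each unmatched dot its height:

$$
C(m)=\big\|\big(c_i(m(i))\big)_{i\in I}\big\|_p,
\qquad
c_i(j)=\begin{cases}
0,& j\le i,\\
d(z_i,z_j),& i<j<\infty,\\
h(z_i),& j=\infty.
\end{cases}
\tag{2}
$$

Each $c_i:I^*\to[0,\infty]$ is lower semicontinuous. Indeed, only $\infty$ can be a non-isolated point of $I^*$, and in that case (1) and $h(z_j)\to0$ give

$$h(z_i)\le\liminf_{j\to\infty}d(z_i,z_j).$$

Positive powers, countable sums and suprema of nonnegative lower semicontinuous functions are lower semicontinuous. Hence $C$ is lower semicontinuous, and it attains its minimum at some $m_0\in P$.

Any matching yields a partial matching $m$ by forgetting its points of $A$, and its cost is at least $C(m)$. Therefore

$$C(m_0)\le W_p(\alpha,\beta)<\infty.$$

In particular, every dot left unmatched by $m_0$ has finite height. Pair each such dot with a nearest point of $A$. The resulting matching has cost $C(m_0)$, so it is optimal. $\square$

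**Remark.** The ordering in (2) is what makes the argument short. In a limit of partial matchings, the partner of a fixed dot may escape towards $A$, and the fixed dot must then pay its height. Charging pairs always to $\alpha$, or splitting the charge evenly, does not give termwise semicontinuity. Under (2), an escaping partner eventually comes later in the list, so the dot that stays already pays for the whole pair.

## 3. Compactness and completeness

Write $|\alpha|$ for the number of dots of $\alpha$, and $\|\alpha\|$ for the $\ell^p$ norm of their heights. For $0<\delta<\infty$, let $u_\delta\alpha$ consist of the dots of height at least $\delta$, and let $\ell_\delta\alpha$ consist of the other dots. For $S\subset\mathcal D_p$, let $S_\delta\subset X$ be the set of points occurring in $u_\delta\alpha$ for some $\alpha\in S$. The conditions of [BH] are the following.

- **(U)** *Uniformly upper finite:* $\sup_{\alpha\in S}|u_\delta\alpha|<\infty$ for every $\delta$.
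- **(V)** *Uniformly $p$-vanishing:* $\sup_{\alpha\in S}\|\ell_\delta\alpha\|\to0$ as $\delta\to0$. This is automatic for $p=\infty$.
- **(T)** *Upper totally bounded:* every $S_\delta$ is totally bounded.
- **(R)** *Upper relatively compact:* every $S_\delta$ is relatively compact in $X$.

**Theorem 2** ([BH, §7]). *Let $S\subset\mathcal D_p$.*

*(a) $S$ is totally bounded if and only if (U), (V) and (T) hold.*

*(b) $S$ is relatively compact if and only if (U), (V) and (R) hold.*

Planar criteria of this kind are due to Mileyko, Mukherjee and Harer [MMH] and to Perea, Munch and Khasawneh [PMK]. Completeness goes back to [MMH, BGMP] and was extended to metric pairs in [CGGM, BH, CGGMV]. In [BH], Theorem 2 takes eight auxiliary statements. Completeness takes five further lemmas for $p<\infty$ and a separate proof for $p=\infty$. Here all $p$ are treated together, and completeness follows from Theorem 2.

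### Three elementary observations

First, $W_p(\alpha,\beta)=\inf_m C(m)$ without any nearest-point assumption. One inequality was noted in Section 2. For the other, suppose $C(m)<\infty$, and pair each unmatched $z_i$ with a point of $A$ at distance less than $h(z_i)+\varepsilon2^{-i}$. This matching costs at most $C(m)+\varepsilon$. We therefore work with partial matchings and call $C(m)$ their cost. In particular, $\|\alpha\|$ is the distance from $\alpha$ to the empty diagram.

Second, $W_p$ satisfies the triangle inequality. Compose two partial matchings by pairing $x$ with $z$ when both are paired with the same dot of the middle diagram. By (1) and the triangle inequality for $d$, each term in the new cost is bounded by a sum of at most one term from each old cost, with no term used twice. Now apply Minkowski's inequality.

Third, by the definition of $\mathcal D_p$, a diagram belongs to it exactly when deleting finitely many dots can make its norm arbitrarily small. Hence finite diagrams are dense in $\mathcal D_p$.

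We also use the standard relations between compactness, sequential compactness, total boundedness and completeness. They hold for extended pseudometrics, as one sees by truncating distances at $1$ and identifying points at distance $0$.

### Proof of Theorem 2(a)

Suppose $S$ is totally bounded, and fix $\varepsilon>0$. By density, $S$ is covered by finitely many open $\varepsilon$-balls centred at finite diagrams. Let $F$ be the finite set of points occurring in these centres, and let $k$ bound their cardinalities. Each $\alpha\in S$ has a partial matching of cost less than $\varepsilon$ with a centre. Thus $\alpha$ consists of at most $k$ dots within $\varepsilon$ of $F$, together with a remainder of norm less than $\varepsilon$.

The remainder has no dot of height at least $\varepsilon$. So for $\delta\ge\varepsilon$ we have $|u_\delta\alpha|\le k$, and $F$ is an $\varepsilon$-net for $S_\delta$. Moreover, $\|\ell_\delta\alpha\|\le k\delta+\varepsilon$ for every $\delta>0$. Since $\varepsilon$ was arbitrary, (U), (T) and (V) follow.

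Conversely, assume the three conditions and fix $\varepsilon>0$. Choose $\delta$ and then $k\ge1$ such that

$$\|\ell_\delta\alpha\|<\varepsilon\quad\text{and}\quad|u_\delta\alpha|\le k\qquad\text{for all }\alpha\in S.\tag{3}$$

Let $F\subset S_\delta$ be a finite $(\varepsilon/k)$-net for $S_\delta$. Moving the dots of $u_\delta\alpha$ to $F$ and discarding $\ell_\delta\alpha$ costs less than $2\varepsilon$. So the finitely many diagrams with at most $k$ dots, all in $F$, form a $2\varepsilon$-net for $S$. $\square$

### Proof of Theorem 2(b)

Suppose $S$ is relatively compact. Part (a) gives (U) and (V). To prove (R), let $x_n$ be a dot of $u_\delta\alpha_n$, where $\alpha_n\in S$. Pass to a subsequence with $\alpha_n\to\alpha\in\mathcal D_p$, and choose partial matchings of $\alpha_n$ with $\alpha$ whose costs tend to $0$. Once the cost is below $\delta/2$, the dot $x_n$ is matched, and by (1) its partner lies in the finite diagram $u_{\delta/2}\alpha$. Some partner $y$ occurs infinitely often, and $x_n\to y$ along those indices.

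Conversely, assume (U), (V) and (R), and let $(\alpha_n)$ be a sequence in $S$. List the dots of $\alpha_n$ as $x_{n,1},x_{n,2},\dots$ in order of nonincreasing height. Put $h_{n,i}=h(x_{n,i})$, with $h_{n,i}=0$ if $i>|\alpha_n|$. Pass to a diagonal subsequence such that, for every $i$,

- $h_{n,i}$ converges to some $h_i\in[0,\infty]$;
- if $h_i>0$, then $x_{n,i}$ converges to some $x_i\in X$.

The second requirement can be met by (R), since $x_{n,i}$ eventually lies in $S_\delta$ for any $0<\delta<h_i$. By (1), $h(x_i)=h_i$. Let $\alpha$ be the diagram $(x_i)_{i:\,h_i>0}$.

Given $\varepsilon>0$, use (U) and (V) to choose $\delta$ and $k$ as in (3). Then $\|(h_{n,i})_{i>k}\|_p\le\varepsilon$ for all $n$. Taking limits on finite sets of indices gives $\|(h_i)_{i>k}\|_p\le\varepsilon$. As $\varepsilon$ is arbitrary, $\alpha\in\mathcal D_p$.

For large $n$, match $x_{n,i}$ with $x_i$ whenever $i\le k$ and $h_i>0$, and leave all other dots unmatched. This gives

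$$
W_p(\alpha_n,\alpha)\le
\sum_{i\le k,\ h_i>0}d(x_{n,i},x_i)+\sum_{i\le k,\ h_i=0}h_{n,i}+2\varepsilon .
$$

Both finite sums tend to $0$. Hence $\alpha_n\to\alpha$. $\square$

### Consequences

**Corollary 3** (completeness; compare [BH, §6] and [CGGMV]). *The space $\mathcal D_p$ is complete if and only if the closed set $X_\delta=\{x:h(x)\ge\delta\}$ is complete for every $\delta>0$. In particular, if $X$ is complete, then $\mathcal D_p$ is a completion of the space of finite diagrams.*

*Proof.* Suppose every $X_\delta$ is complete. The terms of a Cauchy sequence in $\mathcal D_p$ form a totally bounded set $S$, which satisfies (U), (V) and (T). Since $S_\delta\subset X_\delta$, it also satisfies (R). So the sequence has a convergent subsequence, and therefore converges.

Conversely, suppose $\mathcal D_p$ is complete, and let $(x_n)$ be Cauchy in $X_\delta$. The one-dot diagrams $x_n$ form a Cauchy sequence, so they converge and form a relatively compact set. By (R), $(x_n)$ has a subsequence converging in $X$. Thus $(x_n)$ converges in the closed set $X_\delta$. $\square$

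The condition in Corollary 3 is equivalent to completeness of $X/A$ under the metric

$$d_p(x,y)=\min\{d(x,y),\|(h(x),h(y))\|_p\}$$

used in [BH]. Indeed, a Cauchy sequence in $X/A$ either tends to the base point or eventually lies in some $X_\delta$. Each $X_\delta$ is closed in $X/A$, and $\min(d_p,\delta)=\min(d,\delta)$ on it.

**Corollary 4** ([BH, §7]). *Suppose $A$ is not isolated, meaning that there are points of arbitrarily small positive height. Then no diagram has a compact neighbourhood, either in $\mathcal D_p$ or in the subspace of finite diagrams.*

*Proof.* We show that the closed ball $B$ of radius $r\in(0,\infty)$ about $\alpha$ is not totally bounded. Write $\alpha+nx$ for $\alpha$ with $n$ copies of $x$ added.

If $p=\infty$, choose $x$ with $0<h(x)\le r$. Then $B$ contains $\alpha+nx$ for every $n$, so (U) fails.

If $p<\infty$, take any $\delta\in(0,r]$ and choose $x$ with $0<h(x)<\delta$. Let $n\ge1$ be the largest integer with $n^{1/p}h(x)\le r$. Then $\alpha+nx\in B$ and $\|\ell_\delta(\alpha+nx)\|\ge n^{1/p}h(x)>r/2$, so (V) fails. $\square$

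## References

[BGMP] A. Blumberg, I. Gal, M. Mandell, M. Pancia, *Robust statistics, hypothesis testing, and confidence intervals for persistent homology on metric measure spaces*, Found. Comput. Math. (2014).

[BH] P. Bubenik, I. Hartsock, *Topological and metric properties of spaces of generalized persistence diagrams*, arXiv:2205.08506.

[CGGM] M. Che, F. Galaz-García, L. Guijarro, I. Membrillo Solis, *Metric geometry of spaces of persistence diagrams*, arXiv:2109.14697.

[CGGMV] M. Che, F. Galaz-García, L. Guijarro, I. Membrillo Solis, M. Valiunas, *Basic metric geometry of the bottleneck distance*, arXiv:2205.09718.

[Che] M. Che, *Optimal partial transport for metric pairs*, arXiv:2406.17674.

[Cho] S. Chowdhury, *Geodesics in persistence diagram space*, arXiv:1905.10820.

[CSGO] F. Chazal, V. de Silva, M. Glisse, S. Oudot, *The Structure and Stability of Persistence Modules*, Springer, 2016.

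[DL] V. Divol, T. Lacombe, *Understanding the topology and the geometry of the space of persistence diagrams via optimal partial transport*, arXiv:1901.03048.

[FG] A. Figalli, N. Gigli, *A new transportation distance between non-negative measures, with applications to gradients flows with Dirichlet boundary conditions*, J. Math. Pures Appl. (2010).

[MMH] Y. Mileyko, S. Mukherjee, J. Harer, *Probability measures on the space of persistence diagrams*, Inverse Problems (2011).

[PMK] J. Perea, E. Munch, F. Khasawneh, *Approximating continuous functions on persistence diagrams using template functions*, Found. Comput. Math. (2023).

[T] K. Turner, *Medians of populations of persistence diagrams*, Homology Homotopy Appl. (2020).

[TMMH] K. Turner, Y. Mileyko, S. Mukherjee, J. Harer, *Fréchet means for distributions of persistence diagrams*, arXiv:1206.2790.
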